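\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Vector fields whose zero locus has ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A projective manifold can often be recognized from the zeros of a single vector
field. The model for such statements is due to Mori and Sumihiro \cite{MS}, and
was extended to normal varieties by Wahl \cite{Wahl}:

\begin{thm}\label{MS}
A complex projective manifold with a nonzero vector field vanishing on an ample
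divisor is a projective space.
\end{thm}

Eckl \cite{Eckl} asked for analogues in higher codimension and suggested
ampleness of the normal bundle as a hypothesis. He showed that a smooth
threefold with a nonzero vector field vanishing on an integral complete
intersection of two ample divisors is $\PP^3$ or the quadric $Q_3$. Later
generalizations of Theorem~\ref{MS}, such as \cite{AW,ADK,Liu}, assume instead
that the tangent bundle or an exterior power of it has a positive subsheaf on
the whole manifold. For zero loci of higher codimension, Lindsay \cite{Lindsay}
has studied torus actions fixing a surface in a Fano fourfold of Picard number
one, and Hu and Wu \cite{HW} have proved that a nonempty finite zero set forces
rationality.

This paper treats Eckl's question for smooth zero loci of every positive
dimension and every codimension. The main result concerns nilpotent vector
fields, that is, generators of algebraic $\CC^+$-actions, and holds for all
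unipotent groups. It needs no assumption on the Picard number or on the other
fixed points.

\begin{thm}\label{Main}
Let a unipotent group $U$ act nontrivially on a normal complex projective
variety $X$ of dimension $n$. Let $Z\subset X_{\mathrm{reg}}$ be an irreducible
component of the fixed point set $X^U$. Suppose that $Z$ is smooth, of positive
dimension, and has ample normal bundle. Then $X\cong\PP^n$, and $Z=X^U$ is a
linear subspace.
\end{thm}

Fixed point sets and zero sets carry their reduced structure, so a vector field
may vanish along $Z$ to any order. The assumption $\dim Z>0$ is needed, since
every flag manifold has a $\CC^+$-action with a single fixed point \cite{Ak}.
For arbitrary vector fields one obtains

\begin{cor}\label{Conn}
If the zero set of a nonzero vector field on a projective manifold $X$ is a
connected submanifold of positive dimension with ample normal bundle, then $X$
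is a projective space.
\end{cor}

If the zero set is disconnected, a global hypothesis is unavoidable. Indeed, for
any vector bundle $N$ on any $Z$, the Euler field on the projective completion
of $N$ has $Z$ as a component of its zero set, with normal bundle $N$. The
answer then depends on the eigenvalues of the linear part of the vector field
$v$, which are constant along $Z$. Call $v$ \emph{resonant} along $Z$ if its
nonzero eigenvalues $\lambda_i$ satisfy a relation $\sum k_i\lambda_i=0$ with
integers $k_i\geq0$, not all zero.

\begin{thm}\label{Nonres}
Let $v\neq0$ be a vector field on a projective manifold $X$. Let $Z$ be a smooth
irreducible component of its zero set, of positive dimension and with ample
normal bundle, along which $v$ is not resonant. Assume that
\begin{itemize}
\item[(a)] $X$ has Picard number one, or
\item[(b)] $Z$ meets every subvariety of dimension at least
$\operatorname{codim}Z$.
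\end{itemize}
Then $X$ is a projective space.
\end{thm}

Condition (b) holds if $Z$ is an ample subvariety in the sense of Ottem
\cite{Ottem}. In codimension two the resonant case can be settled as well:

\begin{thm}\label{Codim2}
Let $X$ be a projective manifold of dimension $n\geq3$ and Picard number one. If
a nonzero vector field vanishes on a submanifold of codimension two with ample
normal bundle, then $X$ is $\PP^n$ or the quadric $Q_n$.
\end{thm}

This fails in codimension three, where the quintic del Pezzo fourfold is a
counterexample, and it fails in arbitrarily large codimensions. These and other
examples are given in the last section. No classification is claimed for
resonant fields in codimension at least three, or for singular $Z$. In
particular Eckl's theorem, which allows singular curves, is not a special case
of the results above.

The proof of Theorem~\ref{Main} starts from points close to $Z$ and lets them
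flow for a long time. At the right scale the orbits converge to rational curves
inside $Z$. This yields a nonzero map from a symmetric power of the normal
bundle to $T_Z$, so $Z$ is a projective space by a theorem of Liu. Comparing the
degree of the limit curves with the order of vanishing of an invariant section
gives two opposite inequalities. Their equality case produces an invariant
divisor which is smooth along $Z$, and one concludes by induction on the
codimension.

\subsubsection*{Notation}
Varieties are complex, reduced and irreducible, and submanifolds are closed and
connected. $\PP(V)$ is the space of lines in $V$, and $\widehat X\subset V$ is
the affine cone over $X\subset\PP(V)$. The ideal sheaf of $Z$ in $X$ is $I$, its
normal bundle is $N$, and $S^j$ denotes symmetric powers. By Borel's theorem,
every nonempty closed invariant subset of a projective $U$-variety contains a
fixed point.

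\section{Limits of orbits}\label{Limits}

In the situation of Theorem~\ref{Main}, $X$ embeds equivariantly into the
projective space of a representation of $U$ \cite{Su}. For the induction it is
convenient to drop normality. So in Sections~\ref{Limits}--\ref{Reduction} the
setting is as follows:
\begin{itemize}
\item $V$ is a representation of $U$, and $X\subset\PP(V)$ is an invariant
subvariety spanning $\PP(V)$. Put $L=\OO_X(1)$, so that $V^*\subset H^0(X,L)$.
\item $Z\subset X_{\mathrm{reg}}$ is a smooth irreducible component of $X^U$
with $0<\dim Z<\dim X$.
\end{itemize}
For affine varieties, Jelonek and Laso\'n \cite{JL} showed that the fixed points
of a unipotent group are covered by polynomial curves. The construction below
gives such curves in $\widehat Z$ which depend polynomially on a normal vector.

Let $\mathfrak u$ be the Lie algebra of $U$. For $j\geq1$ let $W_j\subset V^*$
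be spanned by the forms
\[ \sigma\circ\xi_1\cdots\xi_j,\qquad \sigma\in V^*,\quad
   \xi_1,\dots,\xi_j\in\mathfrak u. \]
These spaces decrease to zero, and $X^U$ is the common zero set of $W_1$. Let
$D\geq1$ be the largest index with $W_D\neq0$. The elements of $W_D$ are
invariant.

For a nonzero section $s$ of $L$ let $\nu(s)$ be its order of vanishing along
$Z$. Its \emph{leading form} is a nonzero section of $S^{\nu(s)}N^*\otimes L$.
Define coprime positive integers $k,w$ by
\begin{equation}\label{slope}
 \frac kw=\min\Big\{\frac{\nu(s)}j\ :\ 1\leq j\leq D,\ 0\neq s\in W_j\Big\}.
\end{equation}
The minimum is attained by one of the spanning forms, say
$\nu(\sigma_0\circ\xi_1\cdots\xi_r)=kr/w$. In particular $w$ divides $r$. For
$b\in\CC^r$ consider the path
\[ g(t)=\exp(tb_1\xi_1)\cdots\exp(tb_r\xi_r)=\sum_{j=0}^Dt^jg_j,\qquad
   g_j\in\operatorname{End}V. \]
Here $g_0$ is the identity and $\sigma\circ g_j\in W_j$ for all $\sigma\in V^*$
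and $j\geq1$. The coefficient of $b_1\cdots b_r$ in $\sigma_0\circ g_r$ is
$\sigma_0\circ\xi_1\cdots\xi_r$. Hence $\nu(\sigma_0\circ g_r)=kr/w$ for general
$b$. Fix such a $b$.

As a section of $L\otimes V$, the map $g_j$ vanishes along $Z$ to order at least
$kj/w$. For $0\leq i\leq D/w$ let
\[ q_i\in H^0(Z,S^{ik}N^*\otimes L)\otimes V \]
be the class of $g_{iw}$ modulo $I^{ik+1}$. By the choice of $b$, one has
$q_{r/w}\neq0$. For $0\neq y\in\widehat Z$ and a normal vector $\eta\in N_{[y]}$,
evaluation gives vectors $q_i(y,\eta)\in V$, with $q_0(y,\eta)=y$. Put
\[ \gamma_{y,\eta}(\tau)=\sum_{0\leq i\leq D/w}\tau^iq_i(y,\eta). \]

\begin{lem}\label{Curves}
$\gamma_{y,\eta}(\tau)\in\widehat Z$ for all $\tau\in\CC$.
\end{lem}

\begin{proof}
Choose a holomorphic arc $x(\varepsilon)$ in $\widehat X$ with $x(0)=y$, whose
image in $X$ has normal velocity $\eta$ at $0$. Then
\[ g_jx(\varepsilon)=O(\varepsilon^{\lceil kj/w\rceil}),\qquad
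   g_{iw}x(\varepsilon)=\varepsilon^{ik}q_i(y,\eta)+O(\varepsilon^{ik+1}). \]
Choose $\theta$ with $\theta^w=\tau$, set $\varepsilon=\delta^w$ and
$t=\theta\delta^{-k}$, and let $\delta\to0$. The term $t^jg_jx(\varepsilon)$
tends to $0$ if $w\nmid j$, and to $\tau^iq_i(y,\eta)$ if $j=iw$. Therefore
\[ \gamma_{y,\eta}(\tau)=\lim_{\delta\to0}g(t)x(\varepsilon)\in\widehat X. \]
For $\xi\in\mathfrak u$ the coordinates of $\xi g_j$ lie in $W_{j+1}$, so
\[ t^j\xi g_jx(\varepsilon)=O(\delta^{-kj+k(j+1)})=O(\delta^k) \]
for all $j\geq0$. Thus $\xi\gamma_{y,\eta}(\tau)=0$, and $\gamma_{y,\eta}$ maps
into the cone over $X^U$. Its image is irreducible and contains $y$. So it lies
in $\widehat Z$ if $[y]$ is on no other component of $X^U$. The remaining cases
follow by continuity.
\end{proof}

The tangent spaces of $\widehat Z\setminus\{0\}$ form a subbundle
$\widehat T\subset V\otimes\OO_Z$, with an exact sequence
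\[ 0\to\OO_Z\to\widehat T\otimes L\to T_Z\to0. \]

\begin{prop}\label{Tensor}
Suppose that $H^0(Z,S^jN^*)=0$ for all $j\geq1$. Then there is a nonzero map
$S^jN\to T_Z$ for some $j\geq1$. Moreover, for general $(y,\eta)$ the curve
$\tau\mapsto[\gamma_{y,\eta}(\tau)]$ in $Z$ is not constant.
\end{prop}

\begin{proof}
Let $i\geq1$ be minimal with $q_i\neq0$. By Lemma~\ref{Curves}, $q_i(y,\eta)$ is
tangent to $\widehat Z$ at $y$. Hence $q_i$ is a nonzero map
$S^{ik}N\to\widehat T\otimes L$. By assumption it does not factor through
$\OO_Z$, so the induced map to $T_Z$ is nonzero. This proves both assertions.
\end{proof}

Liu's theorem \cite[Theorem~1.1, Corollary~1.2]{Liu} states that a projective
manifold whose tangent bundle receives a nonzero map from an ample vector bundle
is a projective space. Symmetric powers of an ample bundle are ample, and their
duals have no nonzero sections. This gives

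\begin{cor}\label{ZisP}
If $N$ is ample, then $Z$ is a projective space.\qed
\end{cor}

\section{An estimate for the order of vanishing}\label{Estimate}

In this section and the next, assume that
\begin{equation}\tag{$*$}
 Z\cong\PP^m,\ m\geq1,\quad\text{and $N|_C$ is ample for every line }C\subset Z.
\end{equation}
Lines and twists refer to the structure of $Z$ as a projective space. Write
$L|_Z=\OO_Z(e)$.

\begin{lem}\label{Lines}
\begin{itemize}
\item[(i)] $H^0(Z,(S^jN^*)(d))=0$ for $j>d$.
\item[(ii)] Every nonzero map $\alpha\colon N\to\OO_Z(1)$ is surjective, and its
kernel is ample on every line.
\end{itemize}
\end{lem}

\begin{proof}
On a line, all summands of $S^jN^*$ have degree at most $-j$. This gives (i). It
also shows that a section of $N^*(1)$ with a zero vanishes on every line through
that zero, hence everywhere. Finally, a surjection from an ample bundle on
$\PP^1$ to $\OO(1)$ splits, so its kernel is ample.
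\end{proof}

Replace the embedding of $X$ by a Veronese embedding for which
$V^*\to H^0(Z,\OO_Z(e))$ is surjective, and carry out the construction of
Section~\ref{Limits} for this embedding. Then
\[ \widehat Z=\{u^e: u\in\CC^{m+1}\}\subset S^e\CC^{m+1}\subset V. \]

\begin{claim}\label{Equality}
$k=1$ and $D=ew$. For general $u\in\CC^{m+1}$ and $\eta\in N_{[u]}$ there is a
nonzero $a\in\CC^{m+1}$ with
\[ \gamma_{u^e,\eta}(\tau)=(u+\tau a)^e. \]
\end{claim}

\begin{proof}
For $0\neq s\in W_D$, equation \eqref{slope} and Lemma~\ref{Lines}(i) give
\[ kD/w\leq\nu(s)\leq e. \]
By Lemma~\ref{Lines}(i) again, Proposition~\ref{Tensor} applies. So a general
$\gamma=\gamma_{u^e,\eta}$ defines a morphism $\PP^1\to Z=\PP^m$ of some degree
$d\geq1$. The pullback of $L$ has degree $de$, and this is at most the degree of
the polynomial $\gamma$. Thus
\[ e\leq de\leq\deg\gamma\leq D/w. \]
Together these inequalities force $k=d=1$ and $\deg\gamma=e=D/w$.

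Since $d=1$, there is a vector $a$, independent of $u$, with
$\gamma(\tau)=h(\tau)(u+\tau a)^e$ for a rational function $h$. As $u+\tau a$
never vanishes, $h$ is a polynomial. It is constant because $\deg\gamma=e$, and
$h(0)=1$.
\end{proof}

\begin{prop}\label{Power}
There are a section $s\in W_D$ and a nonzero $\alpha\in H^0(Z,N^*(1))$ such that
the leading form of $s$ is $\alpha^e$.
\end{prop}

\begin{proof}
By the claim, $q_1(u^e,\eta)=eu^{e-1}a$ and $q_e(u^e,\eta)=a^e$ for general
$(u,\eta)$. The differential $a\mapsto eu^{e-1}a$ of the Veronese map identifies
$\OO_Z(1)^{m+1}$ with $\widehat T\otimes L$. Since $k=1$, it turns $q_1$ into a
nonzero map
\[ (\alpha_0,\dots,\alpha_m)\colon N\to\OO_Z(1)^{m+1} \]
whose value at $(u,\eta)$ is $a$. Choose $j$ with $\alpha=\alpha_j\neq0$, and
$\sigma\in V^*$ with $\sigma(a^e)=a_j^e$ for all $a\in\CC^{m+1}$. Then
$\sigma\circ q_e=\alpha^e$. Because $D=ew$, this is the leading form of
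$s=\sigma\circ g_D$.
\end{proof}

\section{Reduction to smaller codimension}\label{Reduction}

The next step extracts an $e$-th root of $s$ near $Z$. It does not use the group
action. The tool is a hypersurface of maximal contact, as in the resolution of
singularities \cite[Chapter~3]{KoRes}.

\begin{prop}\label{Root}
Let $s\in H^0(X,L)$ have leading form $\alpha^e$, where
$0\neq\alpha\in H^0(Z,N^*(1))$. Then, in a neighbourhood of $Z$, the divisor of
$s$ is $eH$ for a smooth hypersurface $H\supset Z$ with $N_{Z/H}=\ker\alpha$.
\end{prop}

\begin{proof}
By Lemma~\ref{Lines}(ii), $\alpha$ has no zeros, and $N'=\ker\alpha$ is ample on
lines. This settles the case $e=1$, so let $e\geq2$.

On $X_{\mathrm{reg}}$ let $\DD_j$ be the ideal generated by the partial
derivatives of order at most $j$ of a local equation of $s$. It consists of the
values on $s$ of all differential operators $L\to\OO_X$ of order at most $j$.
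Put $\DD=\DD_{e-1}$. Taking symbols gives a surjection
\begin{equation}\label{symbol}
 S^{e-1}T_X\otimes L^{-1}\to\DD/\DD_{e-2}.
\end{equation}
One has $\DD_j\subset I^{e-j}$, and the image of $\DD$ in $I/I^2=N^*$ is the
subbundle $\OO_Z(-1)$ defined by $\alpha$.

Near a point of $Z$ choose $y\in\DD$ lifting a generator of this subbundle.
Complete it to holomorphic coordinates $(z,x,y)$ with $Z=\{x=y=0\}$, where $z$
and $x$ are tuples. Then $\DD$ is generated by $y$ and by an ideal $J$ of
functions of $(z,x)$, and $J\subset(x)^2$. Let $r\in\{2,3,\dots,\infty\}$ be the
order of $J$ along $Z$. It is the first degree in which the surjection
\[ \bigoplus_jS^jN'^*\to\operatorname{gr}_I(\OO_X/\DD) \]
has a kernel. So $r$ does not depend on the chart, $Z$ being connected.

Suppose that $r<\infty$, and consider the $\OO_Z$-module
\[ \mathcal Q=(\DD+I^{r+1})/(I\DD+I^{r+1}). \]
Locally $I\DD+I^{r+1}=yI+I^{r+1}$, so $\mathcal Q$ is the direct sum of
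$\OO_Z\cdot y$ and $(J+(x)^{r+1})/(x)^{r+1}$. Hence the map
$\mathcal Q\to I/I^2$ gives an exact sequence
\begin{equation}\label{Q}
 0\to\mathcal K\to\mathcal Q\to\OO_Z(-1)\to0,
\end{equation}
where $\mathcal K$ is a nonzero subsheaf of
$(I\DD+I^r)/(I\DD+I^{r+1})=S^rN'^*$.

Next, $\DD_{e-2}\subset I\DD+I^{r+1}$. Indeed, any $f\in\DD_{e-2}\subset I^2$
can be written as $f=yf_1+f_0(z,x)$ with $f_1\in I$ and $f_0\in(x)$. The
derivatives $\partial f/\partial x_i$ lie in $\DD$, so
$\partial f_0/\partial x_i\in J\subset(x)^r$. Hence $f_0\in(x)^{r+1}$.

By \eqref{symbol}, $\mathcal Q(1)$ is therefore a quotient of
$S^{e-1}(T_X|_Z(-1))$. Let $C\subset Z$ be a general line. The torsion free
sheaves in \eqref{Q} are locally free along $C$, and
$\mathcal K|_C\subset S^rN'^*|_C$. The bundle $T_X|_C$ is an extension of ample
bundles, so $T_X|_C(-1)$ is globally generated. Thus
$\deg\mathcal Q(1)|_C\geq0$. On the other hand, \eqref{Q} gives
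\[ \deg\mathcal Q(1)|_C=\deg\mathcal K(1)|_C
   \leq(1-r)\operatorname{rk}\mathcal K<0. \]

This contradiction shows that $J=0$ and $\DD=(y)$. So $y^e$ divides $s$. The
quotient is a unit along $Z$, because the leading form of $s$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Corollary~\ref{ZisP}, condition $(*)$ holds. It suffices to show, in the
setting of Section~\ref{Limits}, that $(*)$ implies the conclusion of the
theorem. Argue by induction on $\operatorname{codim}Z$, starting from the
trivial case $X=Z$.

Take $s$ as in Proposition~\ref{Power}. Its divisor $B$ is invariant, and so are
the irreducible components of $B$. Since $B$ is ample and $n\geq2$, it is
connected. By Proposition~\ref{Root}, exactly one component $H$ of $B$ meets
$Z$. It contains $Z$ in its smooth locus, $Z$ is a component of $H^U$, and
$(H,Z)$ satisfies $(*)$ by Lemma~\ref{Lines}(ii). By induction
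$H\cong\PP^{n-1}$, and $H^U=Z$ is a linear subspace.

If another component of $B$ met $H$, the intersection would contain a fixed
point and hence a point of $Z$. Therefore $H$ is the support of $B$. Since
$s\in W_1$ vanishes on $X^U$, it follows that $X^U=H^U=Z$. The singular locus of
$X$ is closed, invariant and disjoint from $Z$, so it is empty.

Now $B=eH$. Thus $H$ is ample and $\OO_X(H)|_H=\OO_{\PP^{n-1}}(1)$. As $T_X$ is
ample on a line in $Z$, the manifold $X$ is rationally connected and
$H^1(X,\OO_X)=0$ \cite[IV.3]{Ko}. By the sequence
\[ 0\to\OO_X\to\OO_X(H)\to\OO_{\PP^{n-1}}(1)\to0, \]
the system $|H|$ defines a finite morphism $X\to\PP^n$ of degree $H^n=1$. This is
an isomorphism, and it maps $H$ to a hyperplane.
\end{proof}

\section{Vector fields with nonzero eigenvalues}

Let $v\neq0$ be a vector field with a zero $z$ on a projective manifold $X$. The
stabilizer of $z$ in $\operatorname{Aut}^0X$ is a linear algebraic group. Its
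smallest algebraic subgroup $G$ with $v\in\operatorname{Lie}G$ is a product
$T\times U$ of a torus and a unipotent group, and the zero set of $v$ is $X^G$.
By minimality, $d\chi(v)\neq0$ for every nontrivial character $\chi$ of $T$,
regarded as a character of $G$. So the nonzero eigenvalues of $v$ at $z$ are the
numbers $d\chi_i(v)$, where the $\chi_i$ are the nontrivial weights of $T$ on
$T_zX$. The torus acts faithfully on $T_zX$.

\begin{proof}[Proof of Corollary~\ref{Conn}]
Suppose that a one-parameter subgroup of $T$ moves a point of $X^U$. The two
limit points of its orbit lie in $X^G$, and a linearized ample line bundle has
different weights at them. This is impossible if $X^G$ is connected. Hence
$X^G=X^U$, and Theorem~\ref{Main} applies.
\end{proof}

Recall the Bia{\l}ynicki-Birula decomposition \cite{BB}. For a $\CC^*$-action on
$X$ and a fixed component $F$, let $\nu^-(F)$ be the number of negative tangent
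weights along $F$. The cell
\[ X^+(F)=\{x:\lim_{t\to0}tx\in F\} \]
is a smooth locally closed subvariety of codimension $\nu^-(F)$, and a Zariski
locally trivial bundle of affine spaces over $F$. The cell $X^-(F)$ is defined
in the same way with $t\to\infty$.

\subsection{The non-resonant case}
The following result is \cite[Proposition~2.7]{ADK}, which builds on
\cite{Araujo}.

\begin{thm}\label{ADK}
Let $X$ be a uniruled projective manifold and $\mathcal S\subset T_X$ a nonzero
subsheaf. Suppose that $f^*\mathcal S$ is an ample vector bundle for a general
member $f\colon\PP^1\to X$ of a minimal covering family of rational curves. Then
there are a dense open set $X^\circ\subset X$ and a projective space bundle
$\pi\colon X^\circ\to Y^\circ$ with
$\mathcal S|_{X^\circ}\subset T_{X^\circ/Y^\circ}$.
\end{thm}

Recall also that a Fano $n$-fold of index at least $n+1$ is $\PP^n$, and one of
index $n$ is $Q_n$ \cite{KO}.

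\begin{proof}[Proof of Theorem~\ref{Nonres}]
Put $n=\dim X$ and $c=\operatorname{codim}Z$. By Theorem~\ref{Main} one may
assume $T\neq1$. Let $F$ be the component of $X^T$ containing $Z$. Since $v$ is
not resonant, the convex hull of the weights $\chi_i$ along $Z$ does not contain
$0$. So some one-parameter subgroup of $T$, with the same fixed points as $T$,
is positive on all $\chi_i$. Its cell $X^+=X^+(F)$ is open. Let
$p\colon X^+\to F$ be the projection and $A=X\setminus X^+$.

The set $A$ is disjoint from $Z$. In case (b) this gives
$\dim A\leq c-1\leq n-2$. In case (a) every prime divisor is ample and meets
$Z$, so again $\dim A\leq n-2$. Consequently restriction gives isomorphisms
\[ \Pic X\cong\Pic X^+\cong\Pic F. \]

Suppose first that $Z\neq F$. Then $Z$ is a component of $F^U$. The bundle
$N_{Z/F}$ is the $T$-invariant summand of $N$, so it is ample. By
Theorem~\ref{Main}, $F$ is a projective space and $Z$ is linear. Hence $\Pic X$
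is generated by an ample line bundle of degree one on a line $C\subset Z$. Since
\[ -K_X\cdot C=\dim Z+1+\deg N|_C\geq n+1, \]
$X$ is $\PP^n$.

Suppose now that $Z=F$. Extend $T_{X^+/Z}$ to a subsheaf
$\mathcal S\subset T_X$. The manifold $X$ is covered by rational orbit closures.
A general member $f$ of a minimal covering family avoids $A$
\cite[II.3.7]{Ko}. The maps $f_t=t\cdot f$ extend to a family over $t\in\CC$
with $f_0=p\circ f$. This map is not constant, because the fibres of $p$ are
affine. So $f_0^*\mathcal S=f_0^*N$ is ample. Ampleness is an open condition,
and $f_t^*\mathcal S\cong f^*\mathcal S$ for $t\neq0$. Therefore
Theorem~\ref{ADK} applies, and it remains to show that $Y^\circ$ is a point.

In case (a) this holds because a divisor on $Y^\circ$ would give a divisor on
$X$ disjoint from a general fibre of $\pi$. In case (b) one uses common points
of leaves, as in the last step of \cite{Liu}. For general $z\in Z$ the closure
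of $p^{-1}(z)\cong\CC^c$ lies in a single fibre of $\pi$. Its boundary has
dimension $c-1$ and lies in $A$, so it contains one of the finitely many
irreducible components of $A$. Distinct fibres of $\pi$ are disjoint. Hence
finitely many of them cover a dense subset of $X$, and $Y^\circ$ is a point.
\end{proof}

\subsection{Codimension two}
For $n=4$, the resonant case below is treated in a similar way in
\cite[Lemma~4.4]{Lindsay}.

\begin{proof}[Proof of Theorem~\ref{Codim2}]
Let $Z$ be the given submanifold. If $v$ vanishes on a divisor, apply
Theorem~\ref{MS}. Otherwise $Z$ is a component of the zero set, and by
Theorem~\ref{Nonres} one may assume that $v$ is resonant along $Z$. Then $T$ has
two nontrivial weights on $N$, and a positive integral combination of them is
zero. So $T=\CC^*$ and $Z$ is a component of $X^T$. The weights are $a$ and $-b$
with coprime $a,b>0$. After inverting the action, $a\leq b$.

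Since $X$ is uniruled of Picard number one, it is Fano, $\Pic X\cong\mathbb Z$
and $b_2(X)=1$. Let $F_0$ be the fixed component with open cell. By
\cite{Frankel},
\[ b_2(X)=b_2(F_0)+\#\{F:\nu^-(F)=1\}. \]
Hence $F_0$ is a point $o$, and $Z$ is the only component with $\nu^-=1$. The
complement of $X^+(o)\cong\CC^n$ has pure codimension one, so it is the closure
$E$ of $X^+(Z)$.

Let $C$ be the closure of the fibre of $X^-(Z)$ over a point $z\in Z$. In an
equivariant projective embedding, let $\mu(x)$ be the lowest weight occurring in
a vector over $x$. Then $\mu\geq\mu(z)$ on $E$, whereas $\mu<\mu(z)$ on
$C\setminus\{z\}$. So $C$ meets $E$ only at $z$, where the intersection is
transversal. It follows that the other end of $C$ is $o$, that $E$ generates
$\Pic X$, and that the index of $X$ is $-K_X\cdot C$.

The general point of $C$ has a stabilizer of order $b$. So for a linearized line
bundle $M$, the weight of $M_o$ minus the weight of $M_z$ equals
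$b\,(M\cdot C)$. If $w_1,\dots,w_n>0$ are the weights of $T_oX$, this gives
\[ -K_X\cdot C=\frac{w_1+\dots+w_n-a+b}{b}. \]
If $b=1$, then $a=1$ and the index is at least $n$.

If $b>1$, the fixed locus of the $b$-th roots of unity has a component
$Y\supset Z$ which is a smooth divisor. It contains $C$, and hence $o$. The
weights $w_1,\dots,w_{n-1}$ of $T_oY$ are multiples of $b$. The remaining weight
satisfies $w_n-a=b\,(Y\cdot C)\geq b$, as $Y$ is ample. So the index is at least
$n+1$. In both cases $X$ is $\PP^n$ or $Q_n$.
\end{proof}

\section{Examples}

\subsection{The hypotheses of Theorem~\ref{Main}}
Let $X=\Gr(2,V)$ with $\dim V\geq5$, and let $\mathcal U$ be the tautological
subbundle. Choose nonzero $u\in V$ and $\varphi\in V^*$ with $\varphi(u)=0$. The
nilpotent endomorphism $u\otimes\varphi$ induces a vector field with zero set
\[ \Gr(2,\ker\varphi)\cup\{P:u\in P\}. \]
The first component has normal bundle $\mathcal U^*$. So ``ample'' cannot be
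replaced by ``globally generated''.

This component contains conics on which $\mathcal U^*=\OO_{\PP^1}(1)^2$. They
have ample normal bundle, since $T_X$ is a quotient of $\mathcal U^*\otimes V$.
So it is not enough that $Z$ be contained in the fixed point set.

On the quadric $x_0x_2-x_1^2+x_3^2+\dots+x_{n+1}^2=0$, $n\geq4$, consider the
nilpotent field $2x_1\partial/\partial x_0+x_2\partial/\partial x_1$. Its zero
set is the irreducible cone $x_1=x_2=0$, with normal bundle $\OO(1)^2$. So the
smoothness of $Z$ is needed.

\subsection{Resonant fields on special Fano manifolds}
Let $\CC^*$ act on $V=V_+\oplus V_-\oplus V_0$ with weights $1,-1,0$. Let
$X\subset\Gr(2,V)$ be the set of planes isotropic for $k$ independent invariant
skew forms. This linear section is transversal at $P\in X$ unless $P$ lies in
the kernel of a nonzero linear combination of the forms. If it is transversal
everywhere and $\dim X\geq3$, then $X$ is a Fano manifold of Picard number one
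and index $\dim V-k$. Put
\[ Z=X\cap\{A\oplus B: A\in\PP(V_+),\ B\in\PP(V_-)\}. \]
This set is open and closed in $X^{\CC^*}$. Along $Z$, the normal bundle of $X$
in $\Gr(2,V)$ has weight zero. So $N_{Z/X}$ is the sum of the summands of nonzero
weight in $T_{\Gr(2,V)}|_Z$, and thus a quotient of $(A^*\oplus B^*)\otimes V$.
It is ample whenever both projections $Z\to\PP(V_\pm)$ are finite. This happens
in the following cases.

\begin{itemize}
\item[(a)] Let $V_0=0$, and let $V_+$ and $V_-$ have coordinates $a_0,a_1$ and
$b_0,b_1,b_2$. Take the forms
\[ a_0\wedge b_0+a_1\wedge b_1,\qquad a_0\wedge b_1+a_1\wedge b_2. \]
All nonzero combinations have rank $4$, so $X$ is smooth. It is the quintic del
Pezzo fourfold, of index $3$. The curve $Z$ is given by
$(b_0:b_1:b_2)=(a_1^2:-a_0a_1:a_0^2)$, and has codimension three.

\item[(b)] Let $\dim V_\pm=2$ and $\dim V=2l\geq6$, and take one invariant
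symplectic form. Then $X$ is homogeneous, of dimension $4l-5$ and index $2l-1$.
The curve $Z$ is the graph of an isomorphism $\PP(V_+)\to\PP(V_-)$, and has
codimension $4l-6$.

\item[(c)] Let $\dim V_\pm=4$ and $V_0=0$, and take four general bilinear forms
on $V_+\times V_-$. By Bertini they cut out a K3 surface
$Z\subset\PP^3\times\PP^3$ transversally. Among $4\times4$ matrices, those of
rank at most $2$ have codimension $4$. So contracting the resulting
$4\times4\times4$ tensor with a nonzero vector in any factor gives a matrix of
rank at least $3$. Hence both projections of $Z$ are injective. Moreover, the
kernel of a degenerate nonzero combination of the skew forms is a plane
$A\oplus B$. If it lay on $X$, the intersection defining $Z$ would not be
transversal there. So $X$ is a smooth Fano $8$-fold of index $4$.
\end{itemize}

In each case $X$ has Picard number one and is neither a projective space nor a
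quadric, although a smooth component of the zero set of a vector field has ample
normal bundle. Thus non-resonance cannot be dropped from Theorem~\ref{Nonres},
and Theorem~\ref{Codim2} does not extend to codimension three.

\end{document}
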